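\documentclass{article}

\usepackage{amssymb,amsfonts,amsmath,amsthm}

\title{A Short Proof of the Topological Tennenbaum Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

This note gives a short proof of the theorem with which Glazer \cite{Glazer} settled the following question of Enayat, Hamkins, and Wcis\l{}o \cite[Question 3.6]{EHW}.

\medskip

\noindent\textbf{Question.} \emph{Can the universe of a model of $\mathsf{PA}$ be an uncountable Polish space on which both arithmetic operations are continuous?}

\medskip

Malitz, Mycielski, and Reinhardt \cite{MMR} had shown that there are models on the Baire space in which every definable relation is $\mathbf{\Delta}^0_2$. Glazer showed that continuity is out of reach, even for one operation when the other is merely Borel. This parallels Tennenbaum's theorem, which rules out computability of either operation in a countable nonstandard model. Theorem 1 below is Glazer's main result \cite[Theorem 2]{Glazer}. Theorem 2 shows that its Borel hypothesis can be dropped.

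\medskip

Glazer's is the only earlier proof we know. From it we take the plan of building limits indexed by $2^\omega$, on which finite changes of the index act algebraically, and playing this against the regularity of the order. His limits are sums of increments of rapidly growing size. To find the increments he constructs a sequence of scales and applies Galvin's partition theorem at each scale. He finishes with a probability estimate and the zero-one law, and then adapts the whole argument to multiplication.

The new idea here is to start from a nonstandard multiple (or power) of a \emph{single} element $u$, and to replace copies of $u$, one at a time, by elements that are topologically close to $u$ but arithmetically much smaller. A counting argument supplies $u$. No scales, partition theorem, or probability are needed, and one argument handles both operations. Our last step is a version of the standard category argument that the anti-lexicographic order on the tail equivalence classes of $2^\omega$ has no Borel linearization; see Kanovei \cite{Kanovei} for this obstruction.

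\medskip

From descriptive set theory, Theorem 1 needs only the Baire category theorem and the Baire property of analytic sets, in this form: a nonmeager analytic subset of a Polish space is comeager in some nonempty open set \cite[8.26, 21.6]{Kechris}. From arithmetic, it needs the ordered semiring axioms and the laws of exponents, which hold in $\mathsf{Q}+\mathrm{I}\Delta_0+\mathsf{Exp}$ \cite{HP}. For a finite binary string $\sigma$, we write $\sigma r$ for concatenation and $[\sigma]$ for $\{\sigma r: r\in 2^\omega\}$.

\medskip

\noindent\textbf{Theorem 1} (Glazer)\textbf{.}
\emph{If $(M,+,\cdot)$ is a model of $\mathsf{Q}+\mathrm{I}\Delta_0+\mathsf{Exp}$ with Borel operations on an uncountable Polish space, then both operations are discontinuous.}

\medskip

\noindent\textbf{Proof:} Assume that $*\in\{+,\cdot\}$ is continuous. If $*$ is addition, put $S=M$, $e=0$, and $x^{[a]}=ax$. If $*$ is multiplication, put $S=M\setminus\{0\}$, $e=1$, and $x^{[a]}=x^a$. Then $(S,*,e)$ is a commutative monoid. Being open in $M$, the space $S$ has a compatible complete metric $d$. On $S$:
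\begin{itemize}
\item[(a)] $\le$ is total and transitive, and $e\le x$ for all $x$;
\item[(b)] $x\le y$ if and only if $x*t\le y*t$;
\item[(c)] $\le$ is analytic.
\end{itemize}
Here (c) holds because $x\le y$ means $\exists t\in M\,(x+t=y)$.

\medskip

\noindent\textbf{Claim 1:} Some $u>e$ lies in the closure of $V=\{v\in S: v*v\le u\}$.

\medskip

\noindent\textbf{Proof of Claim:} The set $A=\{2^{2^a}:a\in M\}$ is uncountable. For each $U$ in a countable base of $S$, the set $A\cap U$ has at most one least element. So some $u\in A$ is not the least element of any of these sets. Every neighborhood of $u$ then contains some $v\in A$ with $v<u$, and such a $v$ satisfies $v*v\le v^2\le u$. $\square$

\medskip

Given $v_0,\dots,v_{n-1}\in V$ and $\sigma\in 2^n$, write
$$p_\sigma=x_0*\dots*x_{n-1},\qquad\text{where } x_i=\begin{cases}v_i&\text{if }\sigma(i)=0,\\ u&\text{if }\sigma(i)=1.\end{cases}$$

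\noindent\textbf{Claim 2:} There are $v_0,v_1,\ldots\in V$ and a continuous $z:2^\omega\to S$ such that
\begin{equation}\label{swap}
p_\tau*z(\sigma r)=p_\sigma*z(\tau r)\qquad\text{whenever }|\sigma|=|\tau|\text{ and }r\in 2^\omega.
\end{equation}

\noindent\textbf{Proof of Claim:} Fix a nonstandard $N\in M$ and let $c_n=u^{[N-n]}$, so that $c_n=u*c_{n+1}$. Once $v_0,\dots,v_{n-1}$ are chosen, put $z_\sigma=p_\sigma*c_n$ for $\sigma\in 2^n$. Whichever $v_n$ comes next, we will have
$$z_{\sigma1}=p_\sigma*u*c_{n+1}=z_\sigma,\qquad z_{\sigma0}=p_\sigma*v_n*c_{n+1}.$$
By continuity, we can take $v_n\in V$ so close to $u$ that $d(z_{\sigma0},z_\sigma)<2^{-n}$ for all $\sigma\in2^n$. The locally constant maps $r\mapsto z_{r\restriction n}$ then converge uniformly to a continuous map $z$. For $|\sigma|=|\tau|$ and any finite string $\rho$ we have $p_\tau*z_{\sigma\rho}=p_\sigma*z_{\tau\rho}$, since the two sides have the same factors. Taking $\rho=r\restriction k$ and letting $k\to\infty$ gives (\ref{swap}). $\square$

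\medskip

The set $R=\{(r,s):z(r)\le z(s)\}$ is analytic. Together with its mirror image it covers $2^\omega\times2^\omega$, so it is nonmeager. Hence it is comeager in some box $[\sigma]\times[\tau]$ with $|\sigma|=|\tau|=n$.

We may shrink the box so that $p_\tau<p_\sigma$. Indeed, let $m=2n+1$, and append $m$ ones to $\sigma$ and $m$ zeros to $\tau$. Since $v_i\le v_i*v_i\le u$, the lengthened strings satisfy
$$p_\tau*p_\tau\le u^{[2n+m]}<u^{[2m]}\le p_\sigma*p_\sigma .$$

By (\ref{swap}) and (b), we now have $z(\tau r)<z(\sigma r)$ for every $r$. The set $\{(r,s):(\sigma r,\tau s)\in R\}$ is comeager, so it meets its mirror image. Any $(r,s)$ in the intersection gives
$$z(\sigma r)\le z(\tau s)<z(\sigma s)\le z(\tau r)<z(\sigma r),$$
which is absurd. $\square$

\medskip

The proof of Glazer's theorem is now complete, and the rest of the note records what else the argument gives. It used continuity only for the translations $x\mapsto x*t$. When these are all continuous, we call $*$ \emph{separately continuous}; for compact spaces this was already ruled out in \cite{EHW}. The Borel hypothesis was used only for (c), and we can avoid it by comparing elements according to their $2$-adic valuations.

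\medskip

\noindent\textbf{Theorem 2.}
\emph{If $(M,+,\cdot)$ is any model of $\mathsf{Q}+\mathrm{I}\Delta_0+\mathsf{Exp}$ on an uncountable Polish space, then neither operation is separately continuous.}

\medskip

\noindent\textbf{Proof:} Assume that $*\in\{+,\cdot\}$ is separately continuous. Then $*$ is Borel: it is the pointwise limit of the Borel maps $(x,y)\mapsto q_k(x)*y$, where $q_k(x)$ is the first term of a fixed dense sequence within distance $1/k$ of $x$. If $*$ is addition, this gives (c), and the proof of Theorem 1 applies.

Let $*$ be multiplication. Each $x\in S=M\setminus\{0\}$ is uniquely $2^{\nu(x)}$ times an odd number, and $\nu(xy)=\nu(x)+\nu(y)$. Define $x\preceq y$ by $\nu(x)\le\nu(y)$, and $x\prec y$ by $\nu(x)<\nu(y)$. Then $\preceq$ satisfies (a) and (b). Moreover,
$$x\preceq y\iff\exists s,t\in S\,(t\text{ is odd}\ \wedge\ xs=yt).$$
By the Lusin--Souslin theorem, the image of a continuous injection between Polish spaces is Borel \cite[15.1]{Kechris}. Applied to $x\mapsto2x$, this shows that the even numbers, and hence the odd numbers, form a Borel set. So $\preceq$ satisfies (c).

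Claim 1 holds for $\preceq$, because $\preceq$ agrees with $\le$ on powers of $2$. The remainder of the proof of Theorem 1 used nothing about the order beyond (a)--(c), and in particular did not use antisymmetry. It therefore applies with $\preceq$ and $\prec$ in place of $\le$ and $<$. $\square$

\medskip

Glazer notes that open induction is enough for the additive half of his theorem \cite[Corollary 1]{Glazer}. We recover this as well, without his assumption that multiplication is Borel. As the set $A$ is no longer available, we let $u$ vary with $n$, borrowing his use of iterated roots.

\medskip

\noindent\textbf{Corollary 1} (of the proof)\textbf{.}
\emph{In a model of $\mathsf{Q}+\mathrm{IOpen}$ on an uncountable Polish space, addition is not separately continuous.}

\medskip

\noindent\textbf{Proof:} Such a model $M$ is the nonnegative part of a discretely ordered ring, and it has division with remainder and integer square roots. Assume $+$ is separately continuous. As above, $+$ is Borel and $\le$ is analytic.

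Some interval $[0,a_0)$ is uncountable. Otherwise, take a Cantor set $C\subset M$. A subset of $C^2$ with the Baire property whose horizontal sections are all meager is itself meager (Kuratowski--Ulam, \cite[8.41]{Kechris}). So $\le$ and its mirror image would both be meager in $C^2$, which they cover.

Let $a_{n+1}=\lfloor\sqrt{a_n}\rfloor$. Division by $a_{n+1}+1$ injects $[0,a_n)$ into $[0,a_{n+1}]^2$, so each $[0,a_n)$ is uncountable. Put
$$b_0=1,\qquad b_{n+1}=b_na_{n+1},\qquad A_n=\{jb_n:j<a_{n+1}\}.$$
Induction on $n$ gives $b_na_n\le a_0$ and
\begin{equation}\label{digits}
x_0+\dots+x_{n-1}<b_n\le a_0\qquad\text{whenever }x_i\in A_i\text{ for all }i<n.
\end{equation}
The counting argument of Claim 1 gives $u_n\in A_n$ in the closure of $V_n=\{v\in A_n:v<u_n\}$. By (\ref{digits}) we may set $c_n=a_0-(u_0+\dots+u_{n-1})$, so that $c_n=u_n+c_{n+1}$. Define $p_\sigma$ using $u_i$ in place of $u$ at position $i$. The construction of Claim 2, with these $c_n$ and with $v_n\in V_n$ chosen close to $u_n$, yields a continuous $z$ satisfying (\ref{swap}). For $\sigma,\tau\in2^n$, (\ref{digits}) gives
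$$p_{\tau0}<b_n+v_n\le u_n\le p_{\sigma1}.$$
So a box in which $R$ is comeager can again be shrunk to make $p_\tau<p_\sigma$, and the last paragraph of the proof of Theorem 1 gives a contradiction. $\square$

\medskip

\noindent\textbf{Optimization.} Like Glazer's proof, our proof of Theorem 1 can be carried out in $\mathrm{Z}_2$. The least elements discarded in Claim 1 are unique, so comprehension suffices to list them. After Claim 1, only Borel sets occur, since $\le$ and its complement are both analytic. One use of $\Sigma^1_1$ choice gives a sequence in $V$ converging to $u$, and each $v_n$ can be taken to be its first suitable term.

\medskip

\noindent\textbf{Further work.} Glazer asks whether his theorem is provable in $\mathsf{ATR}_0$. We have not attempted that formalization. He also asks whether a model of Presburger arithmetic on an uncountable Polish space can have continuous addition. A familiar model, for which we claim no novelty, shows that it can: the nonnegative part of the lexicographically ordered $\mathbb{Z}$-group $\mathbb{R}\times\mathbb{Z}$ is $G_\delta$ in the product topology, hence Polish. So Corollary 1 does not extend to Presburger arithmetic.

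For multiplication, we used $\mathsf{Exp}$ to obtain both the set $A$ and the power $u^N$, and we do not know whether it is necessary.

\medskip

\noindent\textbf{Question 1.} Can multiplication be continuous in a model of $\mathsf{Q}+\mathrm{I}\Delta_0$ on an uncountable Polish space?

\end{document}
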